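\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dv}{div}

\title{Sparse polynomials on lines and Harnack curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the real zeros of a bivariate polynomial with $t$ terms on a plane curve of given degree.
For a line, Bihan and El Hilany obtained the upper bound $6t-7$ and showed that it is attained when $t=3$.
We prove that it is attained for every $t\geq 3$.
We also prove a Descartes-type bound in every degree: a polynomial with $t$ terms has at most $2t-2$
isolated zeros on each branch of a simple Harnack curve, and this is sharp on every branch.
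In degree $d$ this gives at most $(d+1)(d+2)(t-1)$ zeros in the real torus,
while $d(d+3)(t-1)$ zeros can occur.
\end{abstract}
\maketitle

\section*{Introduction and statement of the main results}

A polynomial $f\in\R[x,y]$ is {\it $t$-sparse} if it has at most $t$ non zero terms.
Suppose that such a polynomial has finitely many real zeros on a real plane curve of degree $d$.
The estimate given by B\'ezout's theorem grows with the degree of $f$, but there is also an estimate
in terms of $d$ and $t$ alone. For non degenerate zeros, this goes back to unpublished work of Sevostyanov
(see~\cite{KPT} for the history), and it is contained in Khovanskii's theory of fewnomials~\cite{Kh}.
Koiran, Portier and Tavenas~\cite{KPT} used Wronskians to prove the bound
$$O(d^3t+d^2t^3).$$

More is known when $d=1$. The only interesting lines are those which meet the coordinate axes in two distinct
points, and are thus cut into three intervals. Avenda\~no~\cite{A} showed that $f$ has at most $2t-2$ zeros in each
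interval, hence at most $6t-4$ zeros on the line. Bihan and El Hilany~\cite{BE} took up the question of optimality.
They lowered the bound to $6t-7$ for $t \geq 3$, and used real dessins d'enfants to find a trinomial with eleven
zeros on a line. The case $t\geq4$ was left open. As far as we know, even the coefficient of $t$ was undetermined:
the obvious examples, which are products of binomials, have only $4t-2$ zeros.
Our first result settles the question.
\smallskip

\noindent {\bf Theorem A.}
{\it For every $t\geq3$, the maximal finite number of real zeros of a $t$-sparse polynomial on a real line is
$$6t-7.$$
More precisely, there is a $t$-sparse polynomial $f$ such that $f(x,1-x)$ vanishes at $0$ and $1$, and has
$2t-2$, $2t-3$ and $2t-4$ simple roots in $(1,+\infty)$, $(-\infty,0)$ and $(0,1)$, respectively.}
\smallskip

The new part of Theorem A is the construction, given in Theorem~\ref{T:linesharp}.
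Proposition~\ref{P:lineupper} contains a short proof of the upper bound, in a slightly refined form.
\smallskip

We then turn to curves of arbitrary degree. Denote by $L_1$, $L_2$ and $L_3$ the line $x=0$, the line $y=0$ and
the line at infinity. Let $X$ be a nonsingular real projective plane curve of degree $d$ and genus
$g=(d-1)(d-2)/2$. It is a {\it simple Harnack curve} (a curve in maximal position, in the terminology of~\cite{M}) if
\begin{itemize}
\item its real part $\R X$ has $g+1$ connected components, and
\item one of them, denoted by $O$, contains three disjoint arcs, the $j$-th of which meets $L_j$ in $d$ distinct points.
\end{itemize}
These curves form a non empty open set in the space of real curves of degree $d$. For $d=1$, they are the lines
considered above. A {\it branch} of $X$ is a connected component of $\R X\cap(\R^*)^2$.
There are $g$ closed branches and $3d$ arcs, that is, $(d+1)(d+2)/2$ branches in all.
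\smallskip

\noindent {\bf Theorem B.}
{\it Let $X$ be a simple Harnack curve of degree $d$, and let $f$ be a $t$-sparse polynomial which does not vanish
identically on $X$. The number of distinct zeros of $f$ on any branch of $X$ is at most
$$2t-2.$$
Hence the number of distinct zeros of $f$ on $\R X\cap(\R^*)^2$ is at most
$$(d+1)(d+2)(t-1).$$
The first bound is attained for every $t \geq 1$ on every branch of every simple Harnack curve.
For all $d,t\geq1$, there exist $X$ and $f$ as above with at least
$$d(d+3)(t-1)$$
common points in $(\R^*)^2$.}
\smallskip

Thus, for simple Harnack curves, the cubic dependence on $t$ in~\cite{KPT} becomes linear, with a constant which is
optimal up to the factor $1+2/(d^2+3d)$. We do not determine the exact maximum of the total number of zeros when
$d\geq2$, and we do not know whether a bound linear in $t$ holds for all curves of given degree.
The bound $2t-2$ itself needs a hypothesis on the curve: Haas~\cite{H} found a trinomial with five zeros on the
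positive part of a trinomial curve, which is a single arc.
Theorem B combines Theorem~\ref{T:branch} and Theorem~\ref{T:harnacksharp}.
\bigskip

To bound the number of zeros on a branch $J$, we include the monomials, up to constant factors, in a family of rational
functions $\psi_v$ on $X$, indexed by the vertices of a triangular lattice. These functions are positive on $J$, and
each of them is a convex combination of two of its neighbours. The resulting relations allow us to move the
coefficients of $f$ to the boundary of a large hexagon. A maximum principle shows that at most $t$ regions of constant
sign are created on the way, and planarity then limits the number of sign changes.

The functions $\psi_v$ are the Baker--Akhiezer functions familiar from the spectral theory of dimers, see Kenyon and
Okounkov~\cite{KO}, Fock~\cite{F}, and~\cite{BCT,BBS} for positivity on maximal curves. Planar random walks were
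associated with dimer models by Kenyon and Sheffield~\cite{KS}, and the correspondence between points of $J$ and
directions in the lattice is modelled on the theorem of Ney and Spitzer~\cite{NS}. We prove directly what we need
about these objects. Counting regions of constant sign is a classical device of Sturm and Courant. A related argument,
with the heat equation, bounds the number of zeros of a linear combination of Gaussians~\cite{KMV}.
Harnack curves also appear in connection with Descartes' rule in the recent preprint~\cite{HD}, which is not used here.
\smallskip

The extremal polynomials are built in the spirit of Viro's patchworking~\cite{IV}: we prescribe which term is the
largest at finitely many points of the curve. The line itself is not degenerated, because we need the curvature
of its image in logarithmic coordinates. This curvature lets each additional term produce two zeros in each of the
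three intervals.

Section~\ref{S:relations} constructs the functions $\psi_v$ and their relations. The upper bounds are proved in
Section~\ref{S:upper}. Section~\ref{S:sharp} contains the constructions.
The proof of Theorem A does not depend on Section~\ref{S:relations}.

\section{Three-term relations}\label{S:relations}

Fix a simple Harnack curve $X$ of degree $d$, a branch $J$ of $X$ and a point $z_*\in J$.
Let $\widehat J$ be the component of $\R X$ which contains $J$. Either $J$ is an arc of $\widehat J=O$,
or $J=\widehat J\neq O$. By B\'ezout's theorem, $X$ meets each line $L_j$ transversally, and only at the $d$ points of
the $j$-th arc in the definition. In particular,
\begin{equation}\label{E:divxy}
\dv(x)=X\cap L_1-X\cap L_3,\qquad \dv(y)=X\cap L_2-X\cap L_3.
\end{equation}

All divisors and rational functions below are real. For a divisor $E$, we write $\calL(E)$ for the real vector space
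consisting of $0$ and the rational functions $\phi$ with $\dv(\phi)+E\geq0$.
The {\it degree of $E$ on a component} of $\R X$ is the sum of the coefficients of $E$ at the points of that component.
The divisor of a rational function or of a $1$-form has even degree on each component, since the number of sign
changes along a circle is even.

Call a divisor {\it admissible} if it has degree $g$ and odd degree on each of the $g$ components of $\R X$ other than
$\widehat J$. An effective admissible divisor consists of exactly one point on each of these components.
We call it {\it standard}.

\begin{lemma}\label{L:standard}
If $E$ is admissible, then $\dim\calL(E)=1$, and $E$ is linearly equivalent to a unique standard divisor.
\end{lemma}

\noindent {\bf Proof.}
By the Riemann--Roch theorem, $\calL(E)$ contains a non zero function $\phi$. The divisor $D=E+\dv(\phi)$ is effective
and admissible, hence standard. A non zero real holomorphic $1$-form vanishing on $D$ would have at least two zeros,
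counted with multiplicity, on each of $g$ components. This is impossible, as it has only $2g-2$ zeros.
The Riemann--Roch theorem now gives $\dim\calL(E)=\dim\calL(D)=1$.
$\Box$
\smallskip

Consider the triangular lattice
$$\Lambda=\{v=(v_1,v_2,v_3)\in\Z^3 \, : \, v_1+v_2+v_3=0\}.$$
Two vertices are {\it adjacent} if their difference is of the form $e_k-e_j$ with $j\neq k$.
Joining adjacent vertices by segments gives a plane graph. We use $(v_1,v_2)$ as coordinates to identify its plane
with $\R^2$.

Label the points of $X\cap L_j$ as $P_j(i)$, $i\in\Z/d\Z$, in any order. Define divisors $E_j(i)$, $i\in\Z$, by
$E_j(0)=0$ and $E_j(i+1)-E_j(i)=P_j(i)$, and set
$$E_v:=E_1(v_1)+E_2(v_2)+E_3(v_3),\qquad v\in\Lambda.$$
This divisor has degree $0$ and is supported on $O$. If $D$ is a standard divisor, then $D-E_v$ is therefore admissible.
By Lemma~\ref{L:standard}, there are a unique standard divisor $D_v$ and a rational function $\psi_v$, unique up to a
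constant factor, such that
\begin{equation}\label{E:psi}
\dv(\psi_v)=E_v+D_v-D.
\end{equation}
This function has no zero and no pole on $J$. We normalize it by $\psi_v(z_*)=1$, so that $\psi_v>0$ on $J$ and
$\psi_0=1$. For $\lambda\in\Lambda$, write $m_\lambda=x^{\lambda_1}y^{\lambda_2}$.
From~\eqref{E:divxy} we get $E_{v+d\lambda}=E_v+\dv(m_\lambda)$, and consequently
\begin{equation}\label{E:periodic}
D_{v+d\lambda}=D_v,\qquad \psi_{v+d\lambda}=\frac{m_\lambda}{m_\lambda(z_*)}\,\psi_v.
\end{equation}

\begin{lemma}\label{L:generic}
The divisor $D$ can be chosen so that no $D_v$ has a point on $L_1\cup L_2\cup L_3$.
\end{lemma}

\noindent {\bf Proof.}
The standard divisors form a product $T$ of $g$ circles. Those having a point on one of the three lines form a closed
nowhere dense subset, which is empty if $\widehat J=O$. For fixed $v$, the map $D\mapsto D_v$ is a bijection of $T$
by Lemma~\ref{L:standard}. Its graph is closed, by Abel's theorem and the continuity of the Abel--Jacobi map.
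Since $T$ is compact, this bijection is a homeomorphism. By~\eqref{E:periodic}, only finitely many such maps occur.
The divisors $D$ to be avoided thus lie in a finite union of nowhere dense sets.
$\Box$
\smallskip

From now on, $D$ is chosen in this way.

\begin{prop}\label{P:relation}
Every $v\in\Lambda$ has two distinct adjacent vertices $v'$, $v''$ such that
\begin{equation}\label{E:relation}
\psi_v=\pi_v\,\psi_{v'}+(1-\pi_v)\,\psi_{v''}
\end{equation}
for some constant $\pi_v\in(0,1)$, and such that $\psi_{v'}/\psi_v$ is not constant.
\end{prop}

\noindent {\bf Proof.}
Let $q$ be the point of $D_v$ on $O$ if $\widehat J\neq O$, and let $q=z_*$ if $\widehat J=O$.
In both cases, $q$ is a point of $O$ lying on none of the three lines.
The points $P_1(v_1)$, $P_2(v_2)$, $P_3(v_3)$ cut $O$ into three arcs. Choose the indices $\{j,k,l\}=\{1,2,3\}$ so that
the arc containing $q$ has endpoints $P_k(v_k)$ and $P_l(v_l)$, and set
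$$\alpha=P_j(v_j-1),\qquad\beta=P_k(v_k),\qquad\gamma=P_l(v_l).$$
By the definition of a simple Harnack curve, $\alpha$ and $P_j(v_j)$ lie on an arc of $O$ which avoids $\beta$ and
$\gamma$. Hence the pairs $\{\alpha,q\}$ and $\{\beta,\gamma\}$ separate each other on $O$.

Put $v'=v-e_j+e_k$ and $v''=v-e_j+e_l$. By~\eqref{E:psi}, the functions $h=\psi_{v'}/\psi_v$ and
$\tilde h=\psi_{v''}/\psi_v$ have divisors
$$\dv(h)=\beta-\alpha+D_{v'}-D_v,\qquad \dv(\tilde h)=\gamma-\alpha+D_{v''}-D_v.$$
By our choice of $D$, we have $h(\beta)=0$ and $\tilde h(\gamma)=0$, and $h(\gamma)$ is finite.
Moreover $h(z_*)=\tilde h(z_*)=1$, so that neither function is constant.
Both belong to $\calL(D_v+\alpha)$, a space of dimension at most $2$ by Lemma~\ref{L:standard}.
This space is therefore spanned by $1$ and $h$. Evaluating at $\gamma$ and $z_*$, we find that $h(\gamma)\neq1$ and
\begin{equation}\label{E:htilde}
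\tilde h=\frac{h(\gamma)-h}{h(\gamma)-1}.
\end{equation}

Let us show that $h(\gamma)>1$. The function $h-1\in\calL(D_v+\alpha)$ vanishes at $z_*$, which is not a point of
$D_v+\alpha$. Hence
$$D^*:=\dv(h-1)+D_v+\alpha-z_*$$
is an effective divisor of degree $g$. Each of the $g$ components of $\R X$ other than $O$ contains exactly one point
of $D_v+z_*$, so that $D^*$ has odd degree on each of them. It follows that $D^*$ has no point on $O$.
The part of $\dv(h-1)$ supported on $O$ is thus $q-\alpha$ if $\widehat J=O$, and $-q-\alpha$ otherwise.
In both cases, $h-1$ changes sign along $O$ exactly at $\alpha$ and $q$. It has therefore opposite signs at $\beta$
and $\gamma$. Since $h(\beta)-1=-1$, we obtain $h(\gamma)>1$.

Multiplying~\eqref{E:htilde} by $\psi_v$ gives~\eqref{E:relation} with $\pi_v=1/h(\gamma)$.
$\Box$
\smallskip

\begin{lemma}\label{L:escape}
No finite non empty subset of $\Lambda$ is stable under both maps $v\mapsto v'$ and $v\mapsto v''$.
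\end{lemma}

\noindent {\bf Proof.}
Suppose that $S$ is such a subset. As the finitely many rational functions $\psi_{v'}/\psi_v$, $v\in S$, are not
constant, there is a point $z\in J$ where none of them equals $1$. Take $v\in S$ with $\psi_v(z)$ maximal.
Then $\psi_{v'}(z)<\psi_v(z)$ and $\psi_{v''}(z)\leq\psi_v(z)$, which contradicts~\eqref{E:relation}.
$\Box$

\section{Upper bounds}\label{S:upper}

We keep the notation of Section~\ref{S:relations}, and write $\Log(x,y)=(\log|x|,\log|y|)$.
We need the following result of Mikhalkin (\cite{M}, Corollary 6, Lemma 8 and Corollaries 9 and 10).

\begin{prop}[\cite{M}]\label{P:convex}
The map $\Log$ embeds each branch of a simple Harnack curve as a smooth curve without inflection points,
which is the boundary of a convex domain of $\R^2$.
\end{prop}

In particular, the outer normals at distinct points of $\Log(J)$ have distinct directions, and these directions come in
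the same cyclic order as the points. We also need the simplest case of a problem of Davenport and Schinzel.

\begin{lemma}[\cite{DS}]\label{L:DS}
Consider a word on at most $t \geq 1$ letters, in which adjacent letters are distinct, and which has no subsequence $abab$
with $a\neq b$. Its length is at most $2t-1$.
\end{lemma}

\noindent {\bf Proof.}
Some letter occurs only once. Indeed, if there are repetitions, take two equal letters at minimal distance.
Any letter between them occurs nowhere else. Delete a letter which occurs once, and also one of its two neighbours if
they are equal. The result follows by induction on $t$, the case $t=1$ being clear.
$\Box$
\smallskip

\begin{prop}\label{P:signs}
Let $f$ be a $t$-sparse polynomial. Suppose that $z_0,\dotsc,z_s$ are distinct points, lying in this order on $J$,
at which $f$ takes non zero values of alternating signs. Then $s\leq2t-2$.
\end{prop}

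\noindent {\bf Proof.}
By~\eqref{E:periodic}, each monomial is a constant multiple of some $\psi_{d\lambda}$. On $X$, we may thus write
$$f=\sum_{v \in \Lambda} c(v)\psi_v,$$
where at most $t$ coefficients $c(v)$ are non zero. Set $f^+=\sum_v|c(v)|\psi_v$.

Let $\|v\|=\max_j|v_j|$. For a positive integer $\rho$, consider the hexagon
$H=\{v\in\Lambda:\|v\|\leq\rho\}$ and its boundary $\partial H$, which consists of the $6\rho$ vertices with
$\|v\|=\rho$. We take $\rho$ so large that $H$ contains the support of $c$.
Define a matrix $\Pi$, with rows and columns indexed by $H$, by
$$\Pi(v,v')=\pi_v,\qquad\Pi(v,v'')=1-\pi_v\qquad\mbox{for } v\in H\setminus\partial H,$$
all other entries being zero. Its rows have sum $1$, except those indexed by $\partial H$, which vanish.
By Lemma~\ref{L:escape}, one can reach $\partial H$ from any vertex of $H$ by steps $v\mapsto v'$ and $v\mapsto v''$.
Hence all row sums of some power of $\Pi$ are less than $1$, and $\Pi^n$ tends to $0$ geometrically.
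Regarding $c$ and $|c|$ as row vectors, we define
$$U=c\sum_{n\geq0}\Pi^n,\qquad U^+=|c|\sum_{n\geq0}\Pi^n.$$
Then $c=U(I-\Pi)$, $|c|=U^+(I-\Pi)$ and $|U|\leq U^+$.

Let $\psi$ be the column vector $(\psi_v)_{v\in H}$. By~\eqref{E:relation}, the vector $(I-\Pi)\psi$ vanishes outside
$\partial H$, and it coincides with $\psi$ on $\partial H$. Therefore
\begin{equation}\label{E:boundary}
f=\sum_{w\in\partial H}U(w)\psi_w,\qquad f^+=\sum_{w\in\partial H}U^+(w)\psi_w.
\end{equation}
Since the $\psi_w$ are positive on $J$, the second identity gives
\begin{equation}\label{E:majorant}
|U(w)|\,\psi_w(z)\leq f^+(z)\qquad\mbox{for all } w\in\partial H \mbox{ and } z\in J.
\end{equation}

A {\it nodal domain} is a connected component of the subgraph of $H$ induced by $\{U>0\}$, or of the one induced by
$\{U<0\}$. We claim that there are at most $t$ nodal domains. Let $K$ be a component of $\{U>0\}$, and suppose that
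$c\leq0$ on $K$. Let $u$ be equal to $U$ on $K$ and to $0$ elsewhere. A vertex outside $K$ and adjacent to $K$ has
$U\leq0$. Hence, for $w\in K$,
$$u(w)=c(w)+\sum_{v \in H}U(v)\Pi(v,w)\leq\sum_{v\in K}U(v)\Pi(v,w).$$
Thus $0\leq u\leq u\Pi$, so that $u\leq u\Pi^n$ for all $n$. This forces $u=0$, which is absurd.
Consequently $K$ contains a vertex where $c>0$. In the same way, each component of $\{U<0\}$ contains a vertex where
$c<0$, and the claim is proved.

Next, we transfer the signs of $f$ to $\partial H$. By~\eqref{E:boundary}, for each $k=0,\dotsc,s$ there is a vertex
$w_k\in\partial H$, depending on $\rho$, such that $U(w_k)$ has the sign of $f(z_k)$ and
$$|U(w_k)|\,\psi_{w_k}(z_k)\geq\frac{|f(z_k)|}{6\rho}.$$
Together with~\eqref{E:majorant}, this yields
\begin{equation}\label{E:ratio}
\frac{\psi_{w_k}(z)}{\psi_{w_k}(z_k)}\leq6\rho\,\frac{f^+(z)}{|f(z_k)|}\qquad\mbox{for all } z\in J.
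\end{equation}
On the other hand, since $\Lambda/d\Lambda$ is finite, \eqref{E:periodic} shows that for fixed $z\in J$
$$\log\frac{\psi_w(z)}{\psi_w(z_k)}=\frac1d\,\langle w,\Log z-\Log z_k\rangle+O(1),$$
uniformly in $w\in\Lambda$. Let $\rho$ tend to infinity along a sequence for which each $w_k/\rho$ converges to a
vector $\xi_k$. We have $\|\xi_k\|=1$. Taking logarithms in~\eqref{E:ratio} and dividing by $\rho$, we get in the limit
$$\langle\xi_k,\Log z-\Log z_k\rangle\leq0\qquad\mbox{for all } z\in J.$$
So $\xi_k$ is an outer normal to $\Log(J)$ at $\Log z_k$. By Proposition~\ref{P:convex}, the vectors
$\xi_0,\dotsc,\xi_s$ are distinct and come in this cyclic order. The same is then true of the vertices
$w_0,\dotsc,w_s$ on $\partial H$ for some large $\rho$, which we now fix.

Let $K_k$ be the nodal domain containing $w_k$. Adjacent letters of the word $K_0K_1\cdots K_s$ are distinct, because
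the signs of the $U(w_k)$ alternate. This word has no subsequence $KK'KK'$ with $K\neq K'$. Otherwise, we would have
two disjoint paths in the hexagon whose endpoints alternate on its boundary.
Lemma~\ref{L:DS} gives $s+1\leq2t-1$.
$\Box$
\smallskip

\begin{thm}\label{T:branch}
A $t$-sparse polynomial $f$ which does not vanish identically on $X$ has at most $2t-2$ distinct zeros on $J$.
\end{thm}

\noindent {\bf Proof.}
As $X$ is irreducible, $f$ has finitely many zeros on $J$. If $J$ is closed, we cut it open at a point where $f\neq0$.
Let $N_0$ be the number of zeros at which $f$ changes sign, and let $N_+$ (resp. $N_-$) be the number of zeros near
which $f\geq0$ (resp. $f\leq0$). Replacing $f$ by $-f$, we may assume that $N_+\geq N_-$.
Let $m$ be one of the monomials of $f$, multiplied by $\pm1$ so as to be positive on $J$.
For small $\varepsilon>0$, the $t$-sparse polynomial $f-\varepsilon m$ changes sign at least $N_0+2N_+$ times along $J$.
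Proposition~\ref{P:signs} gives $N_0+N_++N_-\leq N_0+2N_+\leq2t-2$.
$\Box$
\smallskip

We now consider the line $L$ with equation $x+y=1$. Its branches are
$$J_1=L\cap\{x>1\},\qquad J_2=L\cap\{y>1\},\qquad J_3=L\cap\{0<x<1\}.$$
The next statement refines the bound of~\cite{BE}. As in~\cite{A,BE}, the proof follows the sign variations of the
coefficients through Horner's scheme.

\begin{prop}\label{P:lineupper}
Let $f$ have exactly $t\geq2$ terms, and suppose that $f$ does not vanish identically on $L$.
Let $t_\partial$ be the number of exponent vectors of $f$ on the boundary of its Newton polygon, with $t_\partial=t$
if this polygon is a segment. Then $f$ has at most
$$6t-6-t_\partial$$
zeros on $J_1\cup J_2\cup J_3$, counted with multiplicities. If $t\geq3$, it has thus at most $6t-9$ such zeros.
\end{prop}

\noindent {\bf Proof.}
Homogenize $f$, so that its exponent vectors lie in $\Z^3$ and have a constant sum of coordinates.
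Say that one of them is {\it $j$-extreme} if it maximizes, among the exponent vectors of $f$, some linear form
$\xi\in\R^3\setminus\R(1,1,1)$ with $\xi_j=\max(\xi_1,\xi_2,\xi_3)$. Let $n_j$ be the number of $j$-extreme vectors.
We first show that $f$ has at most $2t-1-n_j$ zeros on $J_j$. This branch is the part of $L$ where the absolute value
of the $j$-th homogeneous coordinate is the sum of the other two absolute values. By symmetry, we may take $j=2$.

Write $f(-s,1+s)=\sum_{i=1}^tc_is^{a_i}(1+s)^{b_i}$, where $(a_i,b_i)$ are the exponent vectors of $f$, ordered by
decreasing $b_i$, and by increasing $a_i$ when the $b_i$ are equal. Set
$$g_k(s)=\sum_{i\leq k}c_is^{a_i}(1+s)^{b_i-b_k},$$
so that for $k \geq 2$
\begin{equation}\label{E:horner}
g_k=(1+s)^{b_{k-1}-b_k}g_{k-1}+c_ks^{a_k}.
\end{equation}
Let $V$ denote the number of sign variations in the sequence of coefficients of a polynomial, with $V(0)=0$.
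Multiplication by $1+s$ does not increase $V$ (see~\cite{A}), so $V(g_k)\leq V(g_{k-1})+2$. Suppose that
\begin{equation}\label{E:extreme}
a_k\leq a_i \ \mbox{ for all } i<k,\qquad\mbox{or}\qquad a_k+b_k\geq a_i+b_i \ \mbox{ for all } i<k.
\end{equation}
Then $a_k$ is not strictly between two exponents of the first summand of~\eqref{E:horner}, and we get
$V(g_k)\leq V(g_{k-1})+1$.

Condition~\eqref{E:extreme} holds whenever $(a_k,b_k)$ is $2$-extreme. To see this, normalize $\xi$ by $\xi_3=0$.
Then $\xi_2\geq\max(\xi_1,0)$ and
$$\xi_1(a_i-a_k)+\xi_2(b_i-b_k)\leq0,\qquad b_i-b_k\geq0\qquad\mbox{for } i<k.$$
If $\xi_1<0$, this gives $a_k\leq a_i$. If $\xi_1>0$, it gives $a_k+b_k\geq a_i+b_i$.
If $\xi_1=0$, then $\xi_2>0$, so that $b_i=b_k$ and $a_i<a_k$, and again $a_k+b_k\geq a_i+b_i$.
Since $(a_1,b_1)$ is $2$-extreme and $V(g_1)=0$, we obtain
$$V(g_t)\leq(n_2-1)+2(t-n_2)=2t-1-n_2.$$
Descartes' rule of signs gives the announced bound on $J_2$.

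It remains to check that $n_1+n_2+n_3\geq t_\partial+3$. Each of the $t_\partial$ boundary vectors is $j$-extreme for
at least one $j$. For $k=1,2,3$, select an exponent vector with minimal $k$-th coordinate. It is $j$-extreme for both
indices $j\neq k$. A vector selected once is thus counted at least twice in $n_1+n_2+n_3$, and a vector selected twice
is counted three times. No vector is selected three times, because $t\geq2$ and the sum of the coordinates is constant.
The inequality follows. Finally, $t\geq3$ implies $t_\partial\geq3$.
$\Box$

\section{Dominance words and sharpness of bounds}\label{S:sharp}

\subsection{Dominance words}

A function on $(\R^*)^2$ is called {\it log-affine} if it has the form $a\log|x|+b\log|y|+c$ with $a,b,c\in\R$.

\begin{defi}
Let $\ell_1,\dotsc,\ell_t$ be log-affine functions. We say that $\ell_i$ dominates at a point $z$ if
$\ell_i(z)>\ell_j(z)$ for all $j\neq i$. The word $\ell_{i_0}\ell_{i_1}\cdots\ell_{i_s}$ is displayed on an oriented
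arc if there are points $z_0,\dotsc,z_s$, in this order on the arc, such that $\ell_{i_k}$ dominates at $z_k$ for each $k$.
\end{defi}

Dominance at finitely many given points persists when the coefficients of the $\ell_i$ are slightly perturbed.
It can be converted into signs of a sparse polynomial as follows.

\begin{lemma}\label{L:realize}
Let $\ell_1,\dotsc,\ell_t$ be log-affine functions, let $Q_1,Q_2,Q_3$ be three distinct open quadrants, and let
$Z\subset Q_1\cup Q_2\cup Q_3$ be finite. Choose arbitrary signs $\sigma_{ij}=\pm1$ for $1\leq i\leq t$ and $1\leq j\leq3$.
There is a $t$-sparse polynomial, divisible by $xy$, which has the sign $\sigma_{ij}$ at every point of $Z\cap Q_j$
where $\ell_i$ dominates.
\end{lemma}

\noindent {\bf Proof.}
After renumbering the quadrants and changing the signs of the variables, we may assume that $(x,y)$ has signs
$(+,-)$, $(-,+)$, $(+,+)$ on $Q_1$, $Q_2$, $Q_3$. Write $\ell_i=a_i\log|x|+b_i\log|y|+c_i$. For $M>0$, choose
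integers $\tilde a_i$, $\tilde b_i$ at distance at most $1$ from $Ma_i$, $Mb_i$, with
$(-1)^{\tilde a_i}=\sigma_{i2}\sigma_{i3}$ and $(-1)^{\tilde b_i}=\sigma_{i1}\sigma_{i3}$. The term
$$T_i=\sigma_{i3}\,e^{Mc_i}x^{\tilde a_i}y^{\tilde b_i}$$
has the sign $\sigma_{ij}$ on $Q_j$, and $\log|T_i|=M\ell_i+O(1)$ on $Z$ as $M\to\infty$.
For large $M$, the sum $T_1+\dotsb+T_t$ has therefore the sign of $T_i$ at each point of $Z$ where $\ell_i$ dominates.
It suffices to multiply this sum by a large even power of $xy$.
$\Box$

\subsection{Constructions}

We orient the branches $J_1$ and $J_3$ of the line $L$ by increasing $x$, and the branch $J_2$ by increasing $y$.

\begin{prop}\label{P:words}
For every $n\geq1$, there exist log-affine functions $A,B,R_1,\dotsc,R_n$ which display the words
$$
\begin{array}{ll}
A\,R_1\,A\,R_2\,A\cdots A\,R_n\,A\,B\,A & \mbox{on } J_1,\\[2pt]
B\,R_1\,B\,R_2\,B\cdots B\,R_n\,B\,A & \mbox{on } J_2,\\[2pt]
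B\,R_1\,R_2\cdots R_{n-1}\,R_n\,R_{n-1}\cdots R_2\,R_1\,A & \mbox{on } J_3,
\end{array}
$$
of lengths $2n+3$, $2n+2$ and $2n+1$, respectively.
\end{prop}

\noindent {\bf Proof.}
Choose $1<s_1<\dotsb<s_n<6/5$, and set
$$\theta_k=\frac{s_k-1}{2s_k-1},\qquad \mu_k=s_k(s_k-1).$$
Then $0<\theta_k<1/2$ and $0<\mu_1<\dotsb<\mu_n<1/4$. We start with the functions
$$A=\log|x|,\qquad B=\log|y|,\qquad R_k=\log s_k+\theta_k\log\frac{|xy|}{\mu_k}.$$

On $J_1$ we have $|y|=x-1$, so that $B<A$, and
$$\frac{d}{dx}(R_k-A)=\frac{\theta_k(2x-1)-(x-1)}{x(x-1)}=\frac{(1-2\theta_k)(s_k-x)}{x(x-1)}.$$
As $R_k=A$ at $x=s_k$, it follows that $R_k<A$ everywhere else on $J_1$. Thus $A$ dominates on $J_1$ outside the $n$
points $x=s_k$, and at $x=s_k$ the two functions $A$ and $R_k$ are equal and exceed all the others.
Exchanging $x$ and $y$ exchanges $A$ and $B$ and fixes each $R_k$. Hence the same statements hold on $J_2$, with $B$
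in place of $A$ and with the points $y=s_k$.

Along $J_3$, the product $xy$ increases from $0$ to $1/4$ and then decreases to $0$. It takes successively the values
$\mu_1,\dotsc,\mu_n,\mu_n,\dotsc,\mu_1$. At a point where $xy=\mu_k$, the functions $R_1,\dotsc,R_n$ have the same
values as at the point $x=s_k$ of $J_1$. At such a point, $R_k=\log s_k$ is therefore greater than the other $R_j$,
and it is positive, whereas $A$ and $B$ are negative. So $R_k$ dominates there. Moreover, $B$ dominates near the end
$x=0$ of $J_3$, where it tends to $0$ while all the other functions tend to $-\infty$. Likewise, $A$ dominates near
the end $x=1$. This shows that the third word is displayed.

Mark points of $J_3$ which display it. On $J_1$ and on $J_2$, mark one point in each of the $n+1$ intervals determined
by the points $x=s_k$ and $y=s_k$, respectively. We now make three successive perturbations. Each one is taken so small
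that dominance is preserved at all the points marked before it.

First, add a constant $\delta>0$ to every $R_k$. Then $R_k$ dominates at the point $x=s_k$ of $J_1$ and at the point
$y=s_k$ of $J_2$. We mark these points, and obtain the words $AR_1A\cdots AR_nA$ on $J_1$ and $BR_1B\cdots BR_nB$ on $J_2$.

At the infinite ends of $J_1$ and $J_2$, we have $B-A\to0$, and $R_k-A\to-\infty$ since $2\theta_k<1$.
The second perturbation replaces $B$ by $\log|y|+\varepsilon$ with $\varepsilon>0$. Then $B$ dominates at some point of
$J_1$ beyond all the marked ones, and we mark this point.

Finally, replace $B$ by $(1-\eta)\log|y|+\varepsilon$ with $\eta>0$. Now $B-A\to-\infty$ at the infinite ends of both
$J_1$ and $J_2$, so that $A$ dominates near these ends. This provides the last letter of the first two words.
$\Box$
\smallskip

The second construction is Harnack's patchwork (see~\cite{IV} and the appendix of~\cite{M}), performed on a suitably
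chosen triangulation.

\begin{prop}\label{P:patchwork}
For every $d\geq1$, there is a simple Harnack curve of degree $d$ which meets the curve $|y|=c|x|^{d+1}$ in at least
$d(d+3)$ points of $(\R^*)^2$ for all $c$ close enough to $1$.
\end{prop}

\noindent {\bf Proof.}
Let $\Delta$ be the set of lattice points of the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$. The linear form
$\kappa(i,j)=i+(d+1)j$ is injective on $\Delta$. Let $\nu:\Delta\to\R$ be a generic function with $|\nu-\kappa^2|<1/2$.
For each $p\in\Delta$,
\begin{equation}\label{E:minimum}
\nu-2\kappa(p)\kappa \quad\mbox{attains its minimum over $\Delta$ only at $p$.}
\end{equation}
Hence $\nu$ induces a convex triangulation of the triangle in which every point of $\Delta$ is a vertex.
For small $\tau>0$, Viro's theorem~\cite{IV} shows that the curve $X$ defined by
$$G(x,y)=\sum_{(i,j)\in\Delta}(-1)^{ij}\,\tau^{\nu(i,j)}x^iy^j$$
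is nonsingular, and that its real part is arranged, with respect to the three lines, like the piecewise linear curve
which separates the vertices of opposite signs in the four copies of the triangulation.

Let $p=(i,j)\in\Delta$. In the quadrant where $x$ and $y$ have the signs $(-1)^{j+1}$ and $(-1)^{i+1}$, the term of $G$
with exponent vector $(k,l)$ has the sign $(-1)^{(k-i+1)(l-j+1)}$, up to a factor independent of $(k,l)$.
The neighbours of $p$ in the triangulation are not congruent to $p$ modulo $2$, so they all have the sign opposite to
that of $p$. We thus obtain an oval around each of the $g$ interior points, and an arc around each of the $3d$ boundary
points. Each boundary edge of the triangulation corresponds to one point of $X\cap(L_1\cup L_2\cup L_3)$, and the arcs
around its two vertices meet at this point. These arcs form one more component, which meets one line $d$ times, then
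the second one, and then the third one. So $X$ is a simple Harnack curve.

Restrict $G$ to the four arcs $(\pm s,\pm s^{d+1})$, $s>0$. By~\eqref{E:minimum}, if $\tau$ is small, the sign of $G$ at
$s=\tau^{-2\kappa(p)}$ is that of the term with exponent vector $p$. Order $\Delta$ by increasing values of $\kappa$.
Two consecutive points differ by $(1,0)$ or lie in consecutive rows, so they are not congruent modulo $2$.
The corresponding terms have therefore opposite signs in exactly two of the four quadrants.
This gives $2(|\Delta|-1)=d(d+3)$ sign changes in total. For fixed $\tau$, they persist on the arcs
$(\pm s,\pm cs^{d+1})$ when $c$ is close to $1$.
$\Box$

\subsection{Sharpness of bounds}

\begin{thm}\label{T:linesharp}
For every $t\geq3$, there is a $t$-sparse polynomial which vanishes at $(0,1)$ and $(1,0)$, and which has exactly
$2t-2$, $2t-3$ and $2t-4$ zeros on $J_1$, $J_2$ and $J_3$, all of them simple.
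No $t$-sparse polynomial has a finite number of real zeros greater than $6t-7$ on any real line.
\end{thm}

\noindent {\bf Proof.}
Take the $t$ functions given by Proposition~\ref{P:words} for $n=t-2$. The branches $J_1$, $J_2$, $J_3$ lie in three
distinct quadrants. Apply Lemma~\ref{L:realize} to the points which display the three words, with the signs
$$
\begin{array}{c|ccc}
 & A & B & R_k\\ \hline
J_1 & + & - & -\\
J_2 & - & + & -\\
J_3 & + & + & (-1)^k
\end{array}
$$
In each word, adjacent letters have opposite signs. The resulting polynomial has therefore at least $2n+2=2t-2$ zeros
on $J_1$, at least $2n+1=2t-3$ zeros on $J_2$, and at least $2n=2t-4$ zeros on $J_3$. These numbers add up to $6t-9$.
By Proposition~\ref{P:lineupper}, there are no other zeros on the three branches, and all these zeros are simple.
The polynomial is divisible by $xy$, so it also vanishes at $(0,1)$ and $(1,0)$.

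Consider now an arbitrary real line. If it passes through the origin or is parallel to an axis, a $t$-sparse polynomial
restricts to a polynomial in one variable with at most $t$ terms, which is zero or has at most $2t-1$ real roots.
Any other line is taken to $L$ by rescaling the variables. Proposition~\ref{P:lineupper} then gives at most $6t-9$
zeros outside the axes (at most $4$ if there are fewer than three terms), and there are at most two zeros on the axes.
$\Box$
\smallskip

For completeness, the maximum is $2$ when $t=1$, and $6$ when $t=2$. The latter value is attained on $L$ by
$xy(25x^2y^2-1)$.

\begin{thm}\label{T:harnacksharp}
Let $d,t\geq1$.
\begin{enumerate}
\item For every branch $J$ of every simple Harnack curve of degree $d$, some $t$-sparse polynomial has exactly $2t-2$
zeros on $J$.
\item There exist a simple Harnack curve $X$ of degree $d$ and a $t$-sparse polynomial whose number of zeros on
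$\R X\cap(\R^*)^2$ is finite and at least $d(d+3)(t-1)$.
\end{enumerate}
\end{thm}

\noindent {\bf Proof.}
(1) Choose points $z_1,\dotsc,z_{t-1}$, in this order on an open arc of $J$. By Proposition~\ref{P:convex}, the tangent
line to $\Log(J)$ at $\Log z_k$ provides a log-affine function $\ell_k$ which vanishes at $z_k$ and is negative on the
rest of $J$. Set $\ell_0=0$, and add a small positive constant to $\ell_1,\dotsc,\ell_{t-1}$. Then the word
$\ell_0\ell_1\ell_0\ell_2\ell_0\cdots\ell_{t-1}\ell_0$ is displayed on the arc. Apply Lemma~\ref{L:realize}, giving
the sign $+$ to $\ell_0$ and the sign $-$ to the other functions on the quadrant containing $J$.
We get at least $2t-2$ zeros on $J$, hence exactly $2t-2$ by Theorem~\ref{T:branch}.

(2) Take the curve $X$ of Proposition~\ref{P:patchwork} and distinct numbers $c_1,\dotsc,c_{t-1}$ close to $1$.
The polynomial
$$\prod_{k=1}^{t-1}\left(y^2-c_k^2\,x^{2d+2}\right)$$
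has $t$ terms. Its irreducible factors have degree $d+1$, so it has finitely many zeros on $X$.
The $t-1$ curves $|y|=c_k|x|^{d+1}$ are disjoint in $(\R^*)^2$, and each of them contains at least $d(d+3)$ points of
$\R X \cap (\R^*)^2$.
$\Box$

\end{document}
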